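\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\B}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\mi}{\mathrm{mi}}
\newcommand{\mx}{\mathrm{mx}}
\newcommand{\tll}{\mathrm{ll}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CSP}{CSP}

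\title{CSPs of Polynomial Orbit Growth\\ in Fixed-Point Logic and in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the descriptive and the computational complexity of the constraint satisfaction problem (CSP) for all templates with polynomially many orbits of $n$-element subsets. Such a CSP is definable in fixed-point logic with counting if and only if it is definable in ordinary fixed-point logic, without a number sort. This happens exactly when the template pp-constructs neither the temporal relation $X$ nor a finite affine structure. Moreover, the CSP is NP-complete if the template pp-constructs $K_3$, and in P otherwise.

The class contains the finite-on-top-of-temporal templates of Bodirsky and Grzywaczyk and all their first-order reducts. Our results strengthen their classification, answer their questions on fixed-point logic, on polynomial orbit growth and on polynomial time, and confirm the Bodirsky--Pinsker conjecture for polynomial orbit growth.

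The algorithm alternates nested singleton tests with calls to a finite-domain CSP solver. We use absorption theory to select a solution of the finite instance, and lift it to the infinite template one variable at a time.
\end{abstract}

\section{Introduction}
The \emph{constraint satisfaction problem} $\CSP(\B)$ of a relational structure $\B$, its \emph{template}, asks whether a given finite structure has a homomorphism to $\B$. One would like to tell from the template whether this problem is in P, and whether it can be expressed in fixed-point logic ($\FP$) or in fixed-point logic with counting ($\FPC$). All templates in this paper are countable and have a finite signature.

For finite templates both questions are settled in terms of pp-constructions. The CSP is NP-complete if $\B$ pp-constructs the triangle $K_3$, and in P otherwise~\cite{Bulatov,Zhuk}. It is in $\FP$ unless $\B$ pp-constructs a \emph{finite affine structure}, that is, a nontrivial finite abelian group with the relation $x+y=z+t$ and all singletons, in which case it is not in $\FPC$~\cite{ABD,BKwidth}.

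Both questions are also settled for \emph{temporal} templates, the first-order reducts of $(\Q;<)$. The border of NP-hardness is the same~\cite{BKara}. For $\FP$ and $\FPC$ there is one more obstruction~\cite{BR}, namely $\mathfrak X=(\Q;X)$ with
\[X(x,y,z)\ \Longleftrightarrow\ x=y<z\ \lor\ y=z<x\ \lor\ z=x<y.\]

\subsection{Finite on Top of Temporal}
Bodirsky and Grzywaczyk~\cite{BG} recently combined the two settings. Let $\mathfrak D_k$ consist of $k$ disjoint copies of $(\Q;<)$, each with its own order symbol, together with the equivalence relation whose classes are the copies. First-order expansions of $\mathfrak D_k$ are called \emph{finite-on-top-of-temporal}.

The main theorem of~\cite{BG} says that the CSP of such a template is in $\FPC$ exactly when the template pp-constructs neither $\mathfrak X$ nor a finite affine structure. In that case it is in $\FP^*$, the extension of $\FP$ by an ordered number sort. An extension to first-order reducts of $\mathfrak D_k$ is announced there, and three classification problems are left open. Does $\FP$ suffice? Which of these CSPs are in P? And which templates of polynomial orbit growth have a CSP in $\FP^*$ or in $\FPC$?

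\subsection{Polynomial Orbit Growth}
Let $f_\B(n)$ be the number of orbits of $\Aut(\B)$ on $n$-element subsets of $B$. We say that $\B$ has \emph{polynomial orbit growth} if $f_\B$ is bounded by a polynomial. Such structures are $\omega$-categorical.

\begin{example}
Finite structures, $\mathfrak D_k$, expansions of $(\Q;<)$ by finitely many constants, and disjoint unions of infinitely many copies of a finite graph have polynomial orbit growth. So do all their first-order reducts. The polymorphisms of a reduct of $\mathfrak D_k$ need not act on the set of copies.
\end{example}

The Bodirsky--Pinsker conjecture predicts that the CSP of every reduct of a finitely bounded homogeneous structure is in P or NP-complete (see~\cite{Book}). Bodor~\cite{Bodor} proposed polynomial orbit growth as a next case to be settled.

\subsection{The Classification}
We solve all three problems.

\begin{theorem}\label{thm:main}
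Let $\B$ have polynomial orbit growth. Then the following are equivalent.
\begin{enumerate}
\item $\CSP(\B)$ is definable in $\FP$.
\item $\CSP(\B)$ is definable in $\FPC$.
\item $\B$ pp-constructs neither $\mathfrak X$ nor a finite affine structure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $\B$ have polynomial orbit growth. If $\B$ pp-constructs $K_3$, then $\CSP(\B)$ is NP-complete. Otherwise, $\CSP(\B)$ is in P.
\end{theorem}

For the templates of~\cite{BG}, the criterion says that every tractable finite quotient can be combined with any tractable languages on the copies. The operations below are defined in Section~\ref{sec:prelim}.

\begin{corollary}\label{cor:algebraic}
Let $\B$ be finite-on-top-of-temporal. Suppose that some polymorphism acts on the set of copies as a cyclic operation, and that for each copy one of $\min,\mi,\mx,\tll$ or their duals preserves all pp-definable relations on that copy. Then $\CSP(\B)$ is in P. In all other cases it is NP-complete.
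\end{corollary}

\subsection{Algorithm and Proof Idea}
After passing to a core and adding constants, each element of the template has one of finitely many \emph{colours} and, unless it is a constant, a rational coordinate. The algorithm keeps a list of possible assignments for each small set of variables. It prunes the lists by a nested singleton test and by solving the induced finite CSP on the colours.

Suppose that no list becomes empty. Some solutions of the colour instance may still fail to lift to the template. We single out \emph{stable} solutions $c$ and prove that these do lift. Assume that the rational coordinates of some variables have been found, and let $z$ be a new variable. The singleton test provides certificates, but they use colours other than $c$. Stability gives a polymorphism that combines the certificates with the partial solution so that all colours become $c$, while the position of $z$ is dictated by one certificate. The result is a certificate for a temporal instance, and we round it to a larger partial solution.

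To remove the number sort, we replace the finite sample of the template by an inductively defined ranking of the least and greatest values in a certificate.

\subsection{Related Work}
The closest work is~\cite{BG}. From it we take the separation into colours and copies, the use of nested singleton tests, and the observation that polymorphisms act on certificates. The colours are determined there by a bounded-width argument, which is not available for Theorem~\ref{thm:dichotomy}. The lifting argument of Section~\ref{sec:lift} replaces it.

Sampling is due to Bodirsky, Macpherson, and Thapper~\cite{BMT}. Mottet~\cite{Mottet} and Zhuk~\cite{ZhukS} solved temporal CSPs by running consistency and affine relaxations on samples; Lemma~\ref{lem:temporal} is a variant of their results, based on the free sets of Bodirsky and K\'ara~\cite{BKara}. Lemma~\ref{lem:separate} plays the role of the normal forms for algebraic products from~\cite{Products}.

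Alternating between absorbing subuniverses and congruence classes is a technique of Barto and Kozik~\cite{BKwidth}, and our stable elements are close to notions used by Zhuk~\cite{Zhuk} and Brady~\cite{Brady}. Section~\ref{sec:obstructions} adapts the mashups of Bodirsky and Mottet~\cite{BM}, who proved the complexity dichotomy for reducts of unary structures. Bodor~\cite{BodorThesis} proved it for all $\omega$-categorical monadically stable structures, which covers the model-theoretically stable case of Theorem~\ref{thm:dichotomy}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Logic, CSPs and Polymorphisms}
We refer to~\cite{Book} for background. The logic $\FP$ extends first-order logic by nested inflationary fixed points, and hence also expresses deflationary and greatest fixed points. A relation is \emph{pp-definable} if it is definable from atomic formulas by conjunction and existential quantification. In an $\omega$-categorical structure $\B$, these are the relations preserved by the polymorphism clone $\Pol(\B)$. We say that $\B$ \emph{pp-constructs} $\fC$ if $\fC$ is homomorphically equivalent to a structure on a power of $B$ with pp-definable relations. A \emph{minor} of $f$ is an operation of the form $f(x_{\mu(1)},\dots,x_{\mu(n)})$.

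Pp-constructibility is transitive and includes restriction to a pp-definable subset. It gives polynomial-time reductions~\cite{BOP} and transfers definability in $\FPC$~\cite{ABD,BR}. The graph $K_3$ pp-constructs every finite structure.

\begin{theorem}[\cite{BOP}]\label{thm:minion}
Let $\B$ be $\omega$-categorical and $\fC$ finite. Suppose that $\xi\colon\Pol(\B)\to\Pol(\fC)$ preserves arities and minors, and that for $n$-ary $f$ the value $\xi(f)$ depends only on the restriction of $f$ to a fixed finite subset of $B^n$. Then $\B$ pp-constructs $\fC$.
\end{theorem}

An $\omega$-categorical structure is a \emph{model-complete core} if each endomorphism agrees with an automorphism on each finite set. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core. In such a core all orbits of tuples are pp-definable. Its expansions by finitely many constants are again model-complete cores, and it pp-constructs them~\cite{BOP,Book}.

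\subsection{Finite Algebras}
All algebras are finite and idempotent. An operation of arity at least two is \emph{cyclic} if it is invariant under cyclic shifts of its arguments. A ternary and a quaternary operation are \emph{3-4 weak near-unanimity (WNU) operations} if, for all $x,y$, they take one common value on the seven tuples of the form $(x,\dots,x,y,x,\dots,x)$.

A \emph{factor} of an algebra is a quotient $H$ of a subalgebra. It is \emph{trivial} if $|H|=2$ and all its operations are projections. We call it \emph{affine} if $H$ is a nonzero vector space over some $\Z_p$, the map $x-y+z$ is a term operation that commutes with all operations, and any two distinct elements generate $H$.

\begin{theorem}[\cite{BKcyclic,KKVW,Szendrei,Valeriote}]\label{thm:finite}
Let $E$ be an algebra.
\begin{enumerate}
\item $E$ has no trivial factor if and only if it has a cyclic term. It then has one of every prime arity greater than $|E|$.
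\item $E$ has no trivial and no affine factor if and only if it has 3-4 WNU terms.
\end{enumerate}
Having a cyclic term of a given arity, and having 3-4 WNU terms, are inherited by finite products of algebras of the same signature.
\end{theorem}

A finite template with a cyclic polymorphism has a CSP in P~\cite{Bulatov,Zhuk}. If it has 3-4 WNU polymorphisms, then the CSP is in $\FP$, and every \emph{$(2,3)$-minimal} instance with non-empty relations has a solution~\cite{Barto,BKwidth}. Here $(2,3)$-minimal means that any three variables occur in a common constraint, and that for each set of at most two variables, all constraints containing it have the same projection to it.

A non-empty subuniverse $C$ \emph{absorbs} $E$ if some term takes a value in $C$ whenever at most one argument is outside $C$. Absorption is transitive. It is preserved by non-empty intersections, and by images and preimages under surjective homomorphisms. An algebra is \emph{absorption-free} if no proper subuniverse absorbs it. Quotients and finite products of absorption-free algebras are absorption-free. We use the Absorption Theorem in the following form.

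\begin{theorem}[\cite{BKcyclic}]\label{thm:absorption}
Let $E$ and $H$ be absorption-free algebras with a common cyclic term, and let $H$ be simple. Then every subdirect subalgebra of $E\times H$ is $E\times H$ or the graph of a homomorphism $E\to H$.
\end{theorem}

\subsection{Temporal CSPs}
Let $\alpha,\beta,\gamma\colon\Q\to\Q$ satisfy $\alpha(x)<\beta(x)<\gamma(x)<\alpha(y)$ for $x<y$. The operation $\mi(x,y)$ equals $\alpha(x)$, $\beta(y)$, or $\gamma(x)$ according to whether $x=y$, $x>y$, or $x<y$. The operation $\mx(x,y)$ equals $\beta(x)$ if $x=y$, and $\alpha(\min(x,y))$ otherwise. The operation $\pp$ places the pairs $(x,y)$ with $x\le0$ below all others; it compares the former by $x$ alone and the latter by $y$ alone. The injective operation $\tll$ does the same, but breaks ties by the other argument. The \emph{dual} of $f$ is $-f(-x,-y)$.

\begin{theorem}[\cite{BKara,BR}]\label{thm:temporal}
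A first-order expansion of $(\Q;<)$ that does not pp-construct $K_3$ is preserved by one of $\min,\mi,\mx,\tll$ or their duals. If it does not pp-construct $\mathfrak X$ either, then it is preserved by one of $\min,\mi,\tll$ or their duals. Every temporal relation preserved by $\min$, $\mi$, or $\mx$ is preserved by $\pp$.
\end{theorem}

A \emph{min-set} of a temporal relation is the set of positions at which one of its tuples attains its minimum. Apply $\min$, $\mi$, or $\mx$ to two tuples that have been shifted to have the same minimum. This shows that the min-sets of a relation preserved by that operation, together with $\emptyset$, are closed under union, intersection, or symmetric difference, respectively.

\subsection{Normal Templates}
\begin{definition}
A model-complete core $\B$ is \emph{normal} if $B$ is a disjoint union of finitely many \emph{sorts} of the following kinds, and $\Aut(\B)$ is the direct product of their groups:
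\begin{itemize}
\item a \emph{point}, with the trivial group;
\item an \emph{ordered sort} $\{i\}\times\Q$, with the group $\Aut(\Q;<)$;
\item a \emph{cellular sort} $F\times\Q$ with $F$ finite, with the group $N\wr\Sym(\Q)$ for some $N\le\Sym(F)$.
\end{itemize}
\end{definition}

An element $a=(i,q)$ has the \emph{colour} $\pi(a)=i$ and the \emph{atom} $q$. Each point has a colour of its own, and distinct sorts have distinct colours. We write $C_i=\pi^{-1}(i)$, and call $i$ ordered or cellular if its sort is. A \emph{block} consists of the elements of one sort with one atom. Elements of the same block are \emph{tied}, written $a\asymp b$. A \emph{flip} is an automorphism that fixes every block setwise. It is \emph{uniform} if it applies the same element of $N$ to all blocks of a sort.

\begin{lemma}\label{lem:normal}
Every $\B$ of polynomial orbit growth pp-constructs a normal structure that has a reduct homomorphically equivalent to $\B$.
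\end{lemma}
\begin{proof}
Let $\fC$ be a model-complete core with homomorphisms $\iota\colon\fC\to\B$ and $\kappa\colon\B\to\fC$. Then $\iota$ is injective. If $\alpha\in\Aut(\B)$ maps $\iota(U)$ onto $\iota(V)$ for finite $U,V$, then the endomorphisms $\kappa\alpha\iota$ and $\kappa\iota$ map $U$ and $V$ to the same set. Hence $f_\fC\le f_\B$.

By Falque and Thi\'ery~\cite[Proposition~5.2]{FT}, a closed group $G$ of polynomial orbit growth has a finite-index subgroup $G_0$ that is a finite direct product of groups of the following kinds: the trivial group on a finite set, $\Aut(\Q;<)$, the automorphism group of the dense circular order, and $N\wr\Sym(\Q)$ with $N$ a finite permutation group. Apply this to $G=\Aut(\fC)$. Since $G_0$ is closed and of finite index, it contains the pointwise stabiliser of a finite set. Enlarge this set to a finite union of blocks that meets every circular factor, and name its elements by constants. The resulting expansion of $\fC$ is normal. (Compare~\cite[Theorem~1.6]{Bodor}.)
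\end{proof}

From now on, $\B$ is normal.

\subsection{Canonical Polymorphisms}
Let $\Gamma\le\Aut(\B)$ consist of the maps that keep colours and move the atoms of each sort by an automorphism of $(\Q;<)$. A \emph{type} is a $\Gamma$-orbit of tuples. It is given by the colours and by the order of the atoms within each sort.

An \emph{$M$-grid} is a product $X=X_1\times\dots\times X_n$, where each $X_l$ consists of all points and of $M$ blocks from each infinite sort. An operation $f$ is \emph{canonical on $X$} if, for $\bar a,\bar b\in X$, the type of $(f(\bar a),f(\bar b))$ is a function of the types of the pairs $(a_l,b_l)$. This function is the \emph{behaviour} of $f$ on $X$. If $f$ is canonical on $B^n$, we call it \emph{canonical}. It then induces an operation $\wt f$ on the colours.

We use two standard facts~\cite{BPT}. By the product Ramsey theorem, $f$ is canonical on an $M$-subgrid of any grid that is large enough in terms of $n$ and $M$. By compactness, and since there are finitely many $n$-ary behaviours, the behaviour of a polymorphism on a grid that is large enough in terms of $n$ is also the behaviour of a canonical polymorphism. We refer to these two steps as \emph{canonising}.

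Let $\K$ be the clone of canonical polymorphisms $f$ for which $\wt f$ is idempotent, and let $\wt\K=\{\wt f\mid f\in\K\}$. Since $f(x,\dots,x)$ agrees with an automorphism on each block, every canonical polymorphism lies in $\K$ after composition with a uniform flip. For infinite $C_i$, we say that $f\in\K$ \emph{depends on $l$ at $i$} if changing only the $l$-th entry of a tuple in $C_i^n$ changes the value. By canonicity, this holds for one such change if and only if it holds for all.

\begin{lemma}\label{lem:pure}
Let $f\in\K$ be $n$-ary, let $C_i$ be infinite, and let $\bar a\in C_i^n$.
\begin{enumerate}
\item $f$ depends on some argument at $i$.
\item If $f$ depends on $l$ at $i$, and $f(\bar a)\asymp f(\bar b)$ for some $\bar b\in B^n$, then $a_l\asymp b_l$.
\item If $\bar b\in C_j^n$ and $a_l\asymp b_l$ for all $l$, then $f(\bar a)\asymp f(\bar b)$.
\item If $i$ is ordered, then some argument $l$ \emph{dominates} $f$ at $i$: for all $\bar b,\bar b'\in C_i^n$ with $b_l<b'_l$ we have $f(\bar b)<f(\bar b')$.
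\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 3 hold because $f$ is canonical and $f(x,\dots,x)$ is injective and preserves ties. For item 2, suppose that $a_l\not\asymp b_l$. Obtain $\bar a'\in C_i^n$ by moving $a_l$ so little that the type of $(a_l,b_l)$ is kept. Then $f(\bar a')\asymp f(\bar b)\asymp f(\bar a)$, so $f(\bar a')=f(\bar a)$, a contradiction. Item 4 is Arrow's theorem~\cite{Arrow}: $f$ aggregates weak orders pair by pair, and it preserves the orbit $<$ on $C_i$.
\end{proof}

A colour $i$ is \emph{injective} if some binary operation in $\K$ depends on both arguments at $i$.

\begin{lemma}\label{lem:injective}
For every $n$, some $n$-ary $e_n\in\K$ depends on all arguments at all injective colours. At any other infinite colour, each $f\in\K$ depends on exactly one argument.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:pure}(1,2). If $e$ or $e'$ depends on both arguments at $i$, then so does $e(e'(x,y),e'(y,x))$. This yields $e_2$, and we put $e_{n+1}=e_2(e_n,x_{n+1})$. If $f$ depends on two arguments at $i$, substitute $x$ for one of them and $y$ for all other arguments to see that $i$ is injective.
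\end{proof}

\begin{definition}\label{def:admissible}
$\B$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] For each ordered colour $i$, some $\ft_i$ among $\min,\mi,\mx,\tll$ and their duals preserves all pp-definable relations on $C_i$.
\item[(b)] Every cellular colour is injective.
\item[(c)] $\wt\K$ contains a cyclic operation.
\end{enumerate}
It is \emph{strongly admissible} if, in addition, $\wt\K$ contains 3-4 WNU operations and each $\ft_i$ can be chosen different from $\mx$ and its dual.
\end{definition}

\section{Singleton Tests and Colour Tests}\label{sec:algorithm}
In Sections~\ref{sec:algorithm}--\ref{sec:fp}, $\B$ is admissible. Reversing the order of a sort changes neither $\Gamma$ nor $\K$, so we assume that $\ft_i\in\{\min,\mi,\mx,\tll\}$. The algorithm has a \emph{linear mode}, which applies in general, and a \emph{plain mode}, which we use only for strongly admissible $\B$, with all $\ft_i\ne\mx$.

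\subsection{Boxes}
An \emph{instance} consists of a finite set $A$ of variables and of constraints $P\subseteq B^Y$ with scopes $\emptyset\ne Y\subseteq A$. A \emph{box} is a family $L=(L_x)_{x\in A}$ of finite non-empty subsets of $B$. A tuple $t\in B^Y$ lies \emph{inside} $L$ if $t_x\in L_x$ for all $x\in Y$.

\begin{definition}
In the plain mode, $L$ has \emph{level $0$} if every constraint has a tuple inside $L$. In the linear mode, $L$ has \emph{level $0$} if there are sets $O_x\subseteq L_x$ and, for each constraint $P$, a set $T_P\subseteq P$ of tuples inside $L$, all of odd size, with the following property: for $x$ in the scope of $P$, the set $O_x$ consists of the values taken at $x$ by an odd number of tuples from $T_P$.

In both modes, $L$ has \emph{level $d+1$} if for all $x\in A$ and $a\in L_x$ it contains a box $K$ of level $d$ with $K_x=\{a\}$.
\end{definition}

A box of level $2$ also has level $1$. A box of level $1$ is \emph{arc-consistent}: every $a\in L_x$ extends to a tuple inside $L$ in every constraint on $x$. A solution gives a box of singletons that has every level.

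\begin{lemma}\label{lem:image}
Let $L^0,\dots,L^r$ be boxes of level $d$ for an instance $\I$. Let $\I'$ be an instance on $A'\subseteq A$, and let $p_x\colon L^0_x\times\dots\times L^r_x\to B$ for $x\in A'$. Suppose that for every constraint $P'$ of $\I'$ there is a constraint $P\subseteq B^Y$ of $\I$ such that
\[\bigl(p_x(t^0_x,\dots,t^r_x)\bigr)_{x\in Y\cap A'}\in P'\]
whenever each $t^l\in P$ lies inside $L^l$. Then the images of the maps $p_x$ form a box of level $d$ for $\I'$.
\end{lemma}
\begin{proof}
Let $d=0$. The plain mode is clear. In the linear mode, let $T_{P'}$ consist of the tuples with an odd number of preimages in $\prod_lT^l_P$, and let $O_x$ consist of the values with an odd number of preimages in $\prod_lO^l_x$. Counting modulo $2$ verifies the conditions. For the inductive step, consider a value $p_x(a_0,\dots,a_r)$. Choose boxes $K^l\subseteq L^l$ of level $d-1$ with $K^l_x=\{a_l\}$, and apply the induction hypothesis to them.
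\end{proof}

\subsection{The Algorithm}
Let $m\ge3$ bound the arities of $\B$, and consider an input with variable set $A$. For each non-empty $Y\subseteq A$ with $|Y|\le m$, let $R_Y\subseteq B^Y$ be the pp-definable set of assignments that satisfy all input constraints within $Y$. The algorithm maintains an instance $\I$ with one constraint $P_Y$ for each such $Y$, stored as a set of types. Initially $P_Y=R_Y$. Each step treats all $Y$ simultaneously.
\begin{enumerate}
\item \emph{Singleton test.} Keep those $t\in P_Y$ for which $\I$ has a box $L$ of level $2$ with $L_x=\{t_x\}$ for all $x\in Y$. In the linear mode, search only among boxes whose atoms lie in $\{1,\dots,|A|\}$, and keep the closure under $\K$ of the tuples found.
\item \emph{Colour test.} Keep those $t\in P_Y$ for which $\pi(t)$ extends to a solution of the \emph{colour instance}, whose constraints are the relations $\pi(P_{Y'})$.
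\item Reject if some $P_Y$ is empty. Accept if nothing has changed. Otherwise return to step~1.
\end{enumerate}

Every $P_Y$ stays invariant under $\K\supseteq\Gamma$. For step 1 this follows from Lemma~\ref{lem:image}, which also shows that the tuples added by the closure have boxes of level $2$. For step 2 it holds because $\wt\K$ preserves the solution set of the colour instance. Restrictions of solutions are never deleted, since $\Gamma$ moves every solution to one with atoms in $\{1,\dots,|A|\}$. Hence rejection is correct.

\begin{lemma}\label{lem:time}
The linear mode runs in polynomial time.
\end{lemma}
\begin{proof}
There are $O(|A|^m)$ rounds. Whether a given box contains a box of level $0$ is expressed by a linear system over $\Z_2$. Whether it contains one of level $d+1$ is decided by repeatedly deleting values that fail the test for level $d$. Closure under $\K$ is a fixed map on the finitely many sets of types. Step 2 solves instances of a fixed finite template, consisting of all relations of arity at most $m$ preserved by $\wt\K$. These include the singletons, and the CSP of this template is in P by (c).
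\end{proof}

\section{Determining the Colours}\label{sec:colours}
Let $h_0\in\K$ be $k$-ary with $\wt h_0$ cyclic. Apply $e_k$ to the $k$ cyclic shifts of $h_0$. The resulting $h\in\K$ satisfies $\wt h=\wt h_0$ and depends on all arguments at all injective colours. In this section and the next, all algebras have a single operation, induced by $\wt h$.

\subsection{Stable Tuples}
An \emph{ideal} of an algebra is a non-empty subset $J$ such that the operation takes a value in $J$ as soon as one argument lies in $J$. Ideals are absorbing subuniverses. The \emph{radical} of an algebra is the intersection of its maximal proper congruences.

\begin{definition}
A \emph{flag} of an algebra $D$ is a sequence $D=D^0\supseteq E^0\supseteq D^1\supseteq E^1\supseteq\cdots$, where $E^j$ is a minimal absorbing subuniverse of $D^j$, and $D^{j+1}$ is a class of the radical of $E^j$. Every flag ends in a singleton $\{a\}$. The elements $a$ that arise in this way are called \emph{stable}.
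\end{definition}

\begin{lemma}\label{lem:radical}
\begin{enumerate}
\item A subdirect product of simple absorption-free algebras is absorption-free.
\item Let $V$ be a subdirect product of absorption-free algebras $E_x$, and let $D_x$ be a class of the radical of $E_x$. Then $V\cap\prod_xD_x$ is empty or subdirect in $\prod_xD_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a subdirect product of absorption-free algebras $E,H_1,\dots,H_r$ with all $H_j$ simple. By Theorem~\ref{thm:absorption} and induction on $r$, it projects isomorphically onto $E\times H$, where $H$ is the full product of some of the $H_j$. This gives item 1.

For item 2, let $E=E_x$, let the $H_j$ be the quotients of all $E_y$ by their maximal congruences, and consider the image of $V$. Each coordinate $H_j$ is given by a surjective homomorphism $\varphi_j\colon E\times H\to H_j$. Apply Theorem~\ref{thm:absorption} to the relation $\{(u,\varphi_j(a,u))\mid a\in E,\ u\in H\}$. It shows that each homomorphism $\varphi_j(\cdot,u)$ is constant or surjective, so its kernel contains the radical of $E$. Thus the $x$-entry of a tuple of $V$ can be changed freely within its radical class while all entries stay in their radical classes.
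\end{proof}

\begin{proposition}\label{prop:stable}
Let $U$ be a subdirect product of algebras $D_x$, $x\in\Omega$, with $\Omega$ finite.
\begin{enumerate}
\item $U$ contains a tuple all of whose entries are stable.
\item If $c$ is such a tuple and $Z\subseteq\Omega$, then $c$ lies in every ideal of $U'=\{u\in U\mid u|_Z=c|_Z\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The projections $E_x$ of a minimal absorbing subuniverse of $U$ are minimal absorbing subuniverses of the $D_x$. Choose a tuple in $U\cap\prod_xE_x$ and pass to the radical classes of its entries. By Lemma~\ref{lem:radical}(2) we again have a subdirect product. Repeating this proves item 1.

For item 2, choose flags ending in the $c_x$, and put $U^j=U\cap\prod_xD_x^j$ and $V^j=U\cap\prod_xE_x^j$. All these products are subdirect. Indeed, if $U^j$ is subdirect, then $V^j\ni c$ absorbs $U^j$, so its projections absorb the $D^j_x$ and equal the $E^j_x$ by minimality. Then $U^{j+1}$ is subdirect by Lemma~\ref{lem:radical}(2). Let $\nu_j$ map $V^j$ to the product of the quotients of all $E^j_x$ by their maximal congruences. Then $U^{j+1}$ is a fibre of $\nu_j$, and $\nu_j(V^j)$ is absorption-free.

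\smallskip\noindent\emph{Claim.} If $H$ is simple and absorption-free and $T\le U\times H$ is subdirect, then the set of $T$-neighbours of $c$ is $H$ or a singleton.

We follow the neighbourhood along $U^0\supseteq V^0\supseteq U^1\supseteq\dots\supseteq\{c\}$. If $U^j$ has neighbourhood $H$, then that of $V^j$ absorbs $H$ and so equals $H$. If $V^j$ has neighbourhood $H$, then Theorem~\ref{thm:absorption}, applied to the induced relation between $\nu_j(V^j)$ and $H$, shows that the neighbourhood of $U^{j+1}$ is $H$ or a singleton. This proves the claim, for any subdirect product and any tuple with stable entries.

\smallskip
Let $J$ be an ideal of $U'$. We show that $J$ meets every member of the chain. Let $u\in J\cap U^j$, and take a term witnessing that $V^j$ absorbs $U^j$. Substitute $u$ for one variable that occurs in it and $c$ for the others. The value lies in $J\cap V^j$.

Now suppose that $J$ meets $V^j$, and put $V'=V^j\cap U'$. Apply the claim to the projection of $V^j$ to $Z$, the tuple $c|_Z$, and the relation that $V^j$ induces between this projection and one coordinate of $\nu_j$. It shows that each coordinate projection of $\nu_j(V')$ is full or a singleton. By Lemma~\ref{lem:radical}(1), $\nu_j(V')$ is absorption-free. It is absorbed by $\nu_j(J\cap V^j)$, which therefore contains $\nu_j(c)$. So $J$ meets $U^{j+1}$.
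\end{proof}

\subsection{Forced Ties}
Assume that the algorithm accepts, and let $\I=(P_Y)$ be the final instance. Every tuple of every $P_Y$ passes the singleton test. In particular, $P_{Y'}$ is the projection of $P_Y$ whenever $Y'\subseteq Y$. Put $D_x=\pi(P_{\{x\}})$. By the colour test, the solution set of the colour instance is subdirect in $\prod_xD_x$. We fix a solution $c$ whose entries are stable.

Call a variable $x$ \emph{injective} if $c_x$ is. For injective $x,y$, write $x\approx y$ if $t_x\asymp t_y$ for all $t\in P_{\{x,y\}}$ with colours $c$. A tuple $t\in B^Y$ is \emph{generic} if it has colours $c$ and if, for injective $x,y\in Y$, we have $t_x\asymp t_y$ exactly when $x\approx y$.

\begin{lemma}\label{lem:ties}
\begin{enumerate}
\item If $x\approx y$ and $t\in P_{\{x,y\}}$ satisfies $\pi(t_x)=c_x$, then $t_x\asymp t_y$.
\item Every $P_Y$ contains a generic tuple. Hence $\approx$ is an equivalence relation.
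\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y\in Y$ be injective, and put
\[J=\{\pi(t)\mid t\in P_Y,\ \pi(t_x)=c_x,\ t_x\not\asymp t_y\}.\]
By Lemma~\ref{lem:pure}(2) and the choice of $h$, the set $J$ is empty or an ideal of $\{u\in\pi(P_Y)\mid u_x=c_x\}$. In the latter case, $c|_Y\in J$ by Proposition~\ref{prop:stable}. For $Y=\{x,y\}$ this proves item 1.

If $x\not\approx y$, then $J\neq\emptyset$, because $P_Y$ projects onto $P_{\{x,y\}}$. So some tuple in $P_Y$ with colours $c$ does not tie $x$ and $y$. Apply a suitable $e_n$ to one such tuple for each pair, together with any tuple of $P_Y$ with colours $c$. The result is generic by Lemma~\ref{lem:pure}(2). Transitivity of $\approx$ follows from $m\ge3$.
\end{proof}

\section{Solutions from Stable Colours}\label{sec:lift}
We now construct a solution with colours $c$. Let $G_Y$ be the set of generic tuples in $R_Y$. It is non-empty by Lemma~\ref{lem:ties}. For an ordered colour $i$, let $G_{Y,i}$ be its projection to the variables $x$ with $c_x=i$.

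\subsection{Separating the Ordered Sorts}
\begin{lemma}\label{lem:separate}
Let $i$ range over the ordered colours.
\begin{enumerate}
\item A generic tuple lies in $R_Y$ if its part of colour $i$ lies in $G_{Y,i}$ for every $i$.
\item $G_{Y,i}$ is preserved by $\pp$. If $i$ is not injective, then $\ft_i\ne\tll$ and $\ft_i$ preserves $G_{Y,i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $U\subseteq C_i$, the restrictions of binary polymorphisms to $U^2$ form a pp-definable relation on $C_i$ that contains both projections. Hence an operation that preserves all pp-definable relations on $C_i$ agrees with a polymorphism on $U^2$. If $\ft_i=\tll$, canonising therefore shows that $i$ is injective.

For binary $f\in\K$, let $\Delta_f$ be the set of ordered colours at which the second argument dominates. Since $\Delta_{f(g,g')}=(\Delta_g\setminus\Delta_f)\cup(\Delta_{g'}\cap\Delta_f)$, these sets form a Boolean algebra. By Theorem~\ref{thm:temporal}, there are polymorphisms that agree with $\pp$ or $\tll$ on any given finite subset of $C_i^2$. Canonise one of them simultaneously on two grids that differ only in the atoms of colour $i$ in the first factor, which are negative in one grid and positive in the other. This gives two sets $\Delta_f$ that differ exactly in $i$. So there is $w_i\in\K$ with $\Delta_{w_i}=\{i\}$.

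Let $R'$ consist of the $t\in R_Y$ that have colours $c$ on the non-cellular variables, satisfy $t_x=t_y$ for all $x\approx y$ of ordered colour, and whose cellular part lies in the $\Aut(\B)$-orbit of the cellular part of a generic tuple. This relation is pp-definable. A flip gives any $t\in R'$ the colours $c$.

Let $s\in G_Y$, and let $t\in R'$ have colours $c$. If $i$ is injective, assume also that the equalities of $t$ in colour $i$ are exactly those of $\approx$. Then $w_i(s,t)$ has the order type of $t$ in colour $i$, and that of $s$ in every other ordered colour. At an injective colour this holds because each equality of the dominating tuple also holds in the other tuple. At the remaining ordered colours it holds by Lemma~\ref{lem:injective}. In particular, $w_i(s,t)\in G_Y$.

Doing this for one colour after another, and then applying an automorphism, proves item~1. We also see that $G_{Y,i}$ is the projection of $R'$ if $i$ is not injective, which gives item 2 in that case. If $i$ is injective, $G_{Y,i}$ consists of the tuples in that projection whose equalities are exactly $\approx$. On two such tuples, $\pp$ and $\tll$ give the same order type, again with these equalities, and one of the two operations preserves the projection.
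\end{proof}

\subsection{Free Sets}
\begin{lemma}\label{lem:temporal}
Consider an instance with values in $\Q$ whose constraints are temporal relations preserved by $\pp$. Suppose that all of them are preserved by $\min$, or all by $\mi$, or, in the linear mode, all by $\mx$; or suppose that within each constraint all tuples have the same equalities. If the instance has a box $L$ of level $2$, then it has a solution.
\end{lemma}
\begin{proof}
Let $q$ be the least value in $L$, say $q\in L_x$. For a tuple $t$ of a constraint that lies inside $L$, the set $M(t)=\{y\mid t_y=q\}$ is empty or a min-set. We find a set $F\ni x$ such that, for every constraint $P\subseteq\Q^Y$, the set $F\cap Y$ is empty or a min-set of $P$.
\begin{itemize}
\item For $\min$, let $F=\{y\mid q\in L_y\}$. By arc-consistency, $F\cap Y$ is the union of the sets $M(t)$.
\item For $\mi$, take a box $K\subseteq L$ of level $1$ with $K_x=\{q\}$, and let $F=\{y\mid K_y=\{q\}\}$. Then $F\cap Y$ is the intersection of the sets $M(t)$ for $t\in P$ inside $K$. The same choice works for constant equalities, where distinct min-sets are disjoint.
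\item For $\mx$, take a box $K\subseteq L$ of level $0$ with $K_x=\{q\}$, and let $F=\{y\mid q\in O_y\}$. Then $F\cap Y$ is the symmetric difference of the sets $M(t)$ for $t\in T_P$.
\end{itemize}
The projection of the instance to the variables outside $F$ satisfies the same hypotheses, by Lemma~\ref{lem:image}. By induction it has a solution $s$. Give all variables in $F$ one common value below those of $s$. Suppose that the scope $Y$ of $P$ meets $F$. Take $t\in P$ with minimum $0$ attained exactly on $F\cap Y$, and $t'\in P$ agreeing with $s$ on $Y\setminus F$. Then $\pp(t,t')\in P$ has the order type of our assignment.
\end{proof}

\subsection{Extending a Partial Solution}
Fix an ordered colour $i$, and let $A_i=\{x\mid c_x=i\}$. By a \emph{class} we mean an $\approx$-class in $A_i$ if $i$ is injective, and a singleton in $A_i$ otherwise. For $W\subseteq A_i$, let $\I_W$ be the temporal instance on $W$ whose constraints are the projections of the $G_Y$ to $Y\cap W$.

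\begin{lemma}\label{lem:extend}
Let $W$ be a union of classes, let $s$ be a solution of $\I_W$, and let $Z$ be a class outside $W$. Then $\I_{W\cup Z}$ has a box of level $2$.
\end{lemma}
\begin{proof}
\emph{The boxes.} We first find a box $L^0$ of level $2$ for $\I$ and a value $q\in C_i$ such that $L^0_x=\{q\}$ for $x\in Z$ and, if $i$ is injective, $q\notin L^0_x$ for $x\in W$. Fix $z\in Z$. If $i$ is not injective or $W=\emptyset$, take any box of level $2$ that fixes $z$ to a value of colour $i$. Otherwise, Lemma~\ref{lem:ties}(2) gives for each $x\in W$ a box of level $2$ that fixes $z$ and $x$ to distinct values of colour $i$. Let $L^0$ be the image of these boxes under $e_{|W|}$. It fixes $z$ to some $q$, and $q\notin L^0_x$ for $x\in W$ by Lemma~\ref{lem:pure}(2). In either case, arc-consistency and Lemma~\ref{lem:ties}(1) give $L^0_x=\{q\}$ for all $x\in Z$.

Next, for each $x\in A$ and $j\in D_x$, choose a box of level $2$ for $\I$ that fixes $x$ to a value of colour $j$. Call these boxes $L^1,\dots,L^r$. All values in $L^l_x$ have their colour in $D_x$.

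\smallskip\noindent\emph{The polymorphism.} Let $\Omega$ be the set of pairs $(x,\bar b)$ with $x\in A$ and $\bar b\in L^0_x\times\dots\times L^r_x$, and let $\Omega_Z$ consist of those with $x\in Z$. Define tuples indexed by $\Omega$ by
\[u^l(x,\bar b)=\pi(b_l)\quad(0\le l\le r),\qquad \hat c(x,\bar b)=c_x.\]
By the choice of $L^1,\dots,L^r$, they generate a subdirect subalgebra $U$ of $\prod_{(x,\bar b)}D_x$. Let $U'$ consist of the tuples in $U$ that are constantly $i$ on $\Omega_Z$. Let $\Theta\subseteq B^{r+2}$ consist of all tuples whose colours are $(u^0(\omega),\dots,u^r(\omega),i)$ for some $\omega\in\Omega_Z$. Note that $\theta_0\in C_i$ for all $\theta\in\Theta$. If $p\in\K$ and $\wt p(u^0,\dots,u^r,\hat c)\in U'$, then $p(\Theta)\subseteq C_i$. Call such a $p$ \emph{good} if, for all $\theta,\theta'\in\Theta$,
\begin{equation}\label{eq:good}
\begin{aligned}
\theta_0<\theta'_0&\ \Longrightarrow\ p(\theta)<p(\theta'),\\
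\theta_0=\theta'_0&\ \Longrightarrow\ p(\theta)=p(\theta')\quad\text{if $i$ is not injective.}
\end{aligned}
\end{equation}

Let $J=\{\wt p(u^0,\dots,u^r,\hat c)\mid p\text{ good}\}$. We claim that $J$ is an ideal of $U'$. It contains $u^0$, since the projection to $\theta_0$ is good. Let $p_1,\dots,p_k\in\K$ represent elements of $U'$, with $p_l$ good. Some cyclic shift $h'$ of $h$ is dominated by its $l$-th argument at $i$. If $i$ is not injective, $h'$ depends on no other argument at $i$. So $h'(p_1,\dots,p_k)$ is good. Since $\wt h$ is cyclic, $h'$ acts on the colours as $\wt h$, which proves the claim.

By Proposition~\ref{prop:stable}, $\hat c\in J$. Let $p'$ be a good operation witnessing this. Order the arguments of $e_2$ so that the first one dominates at $i$, and put $p(\bar y,y)=e_2(p'(\bar y,y),y)$. Then $p$ is good and $\wt p(u^0,\dots,u^r,\hat c)=\hat c$.

\smallskip\noindent\emph{The new box.} Fix $\theta^*\in\Theta$ with $\theta^*_0=q$. Define $p_x(\bar b)=p(\bar b,s_x)$ for $x\in W$, and $p_x(\bar b)=p(\theta^*)$ for $x\in Z$. We check the hypothesis of Lemma~\ref{lem:image}. Let $t^l\in P_Y$ lie inside $L^l$ for $0\le l\le r$. Choose $t\in G_Y$ agreeing with $s$ on $Y\cap W$, and put $v=p(t^0,\dots,t^r,t)$. Then $v$ lies in $R_Y$ and has colours $c$.

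The tuple $v$ is generic. Let $x,y\in Y$ be injective. If $x\not\approx y$, then $t_x\not\asymp t_y$, and the outer $e_2$ ensures that $v_x\not\asymp v_y$. If $x\approx y$, then $(t_x,t_y)$ has the type of a generic tuple of $P_{\{x,y\}}$ and so lies in that relation. Hence so does $(v_x,v_y)$, and $v_x\asymp v_y$ by the definition of $\approx$. Thus $v\in G_Y$.

On $Y\cap W$, the tuple $v$ has the values prescribed by the maps $p_x$. If $Y$ meets $Z$, then $v$ has a single value $p(\theta^{**})$ on $Y\cap Z$, where $\theta^{**}\in\Theta$ and $\theta^{**}_0=q$. It remains to show that replacing this value by $p(\theta^*)$ keeps the order type on $Y\cap(W\cup Z)$. If $i$ is not injective, the two values are equal by~\eqref{eq:good}.

Let $i$ be injective, and let $x\in Y\cap W$. Then $v_x=p(\bar b)$ for a tuple $\bar b$ with $b_0\ne q$. Suppose that $p(\theta)\le p(\bar b)\le p(\theta')$, where $\{\theta,\theta'\}=\{\theta^*,\theta^{**}\}$. Obtain $\theta^+\in\Theta$ from $\theta$ by increasing $\theta_0=q$ so little that the type of $(\theta_0,b_0)$ is kept. Canonicity gives $p(\theta^+)\le p(\bar b)\le p(\theta')$, contrary to~\eqref{eq:good}. So $v_x$ lies outside the closed interval between the two values, as required.
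\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
The algorithm decides $\CSP(\B)$.
\end{proposition}
\begin{proof}
We have seen that rejection is correct, so suppose that it accepts. Let $i$ be ordered. By Lemma~\ref{lem:separate}(2), the constraints of each $\I_W$ are as required in Lemma~\ref{lem:temporal}. Starting from $W=\emptyset$ and alternating Lemmas~\ref{lem:extend} and~\ref{lem:temporal}, we obtain a solution of $\I_{A_i}$. Take these solutions for all $i$. Give the remaining variables their colours from $c$, choosing atoms in the cellular sorts so that the ties are exactly $\approx$. By Lemma~\ref{lem:separate}(1), this assignment satisfies every $R_Y$.
\end{proof}

\section{Fixed-Point Implementation}\label{sec:fp}
We work in the plain mode. The singleton test quantifies over boxes of unbounded size, and we have to express it without numbers.

Let $\Pi$ be a finite set of atoms in each infinite sort. A \emph{$\Pi$-type} is an orbit of the subgroup $\Gamma_\Pi\le\Gamma$ that fixes these atoms. The atoms of $\Pi$ cut the sorts into finitely many open intervals, called \emph{segments}. The $\Pi$-type of an element is a singleton, or consists of all elements of one colour with atom in one segment. Consider instances of arity at most $m$, together with sets $U_x\subseteq B$, in which all constraints and all $U_x$ are unions of $\Pi$-types. They are encoded as structures on $A$ over a fixed finite signature.

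\begin{lemma}\label{lem:fp}
For all $d$ and $\Pi$, the existence of a box $L$ of level $d$ with $L_x\subseteq U_x$ for all $x$ is definable in $\FP$.
\end{lemma}
\begin{proof}
For $d=0$, the condition says that all $U_x$ are non-empty and that each constraint has a tuple with entries in the $U_x$. This is first-order. Assume the statement for $d$ and all $\Pi$.

A \emph{slot} is a pair $(x,\tau)$, where $\tau\subseteq U_x$ is a $\Pi$-type. A box $K$ \emph{uses} the slot if $K_x$ meets $\tau$. Given a set $\Sigma$ of slots, a \emph{certificate} for $(x,a)$ is a box $K$ of level $d$ within the sets $U_y$ that has $K_x=\{a\}$ and uses only slots from $\Sigma$. Fix an atom $q_\sigma$ in each segment $\sigma$, and let $\Sigma_\sigma$ be the set of slots in $\Sigma$ whose type lies over $\sigma$. Call $\Sigma$ \emph{ranked} if the following hold.
\begin{enumerate}
\item[(i)] If $(x,\{a\})\in\Sigma$, then $(x,a)$ has a certificate.
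\item[(ii)] For each $\sigma$ there is $\rho\colon\Sigma_\sigma\to\mathbb N$ with the following property. If $(x,\tau)\in\Sigma_\sigma$ and $a\in\tau$ has atom $q_\sigma$, then $(x,a)$ has a certificate in which all slots of $\Sigma_\sigma$ used below $q_\sigma$ have rank less than $\rho(x,\tau)$, and all those used at $q_\sigma$ have rank at most $\rho(x,\tau)$.
\item[(iii)] The same holds with `above' in place of `below', for some function $\rho'$.
\end{enumerate}
We claim that there is a box of level $d+1$ within the sets $U_x$ if and only if there is a non-empty ranked set.

Given such a box $L$, let $\Sigma$ be the set of slots it uses. Condition (i) is clear. For (ii), rank the slots $(x,\tau)$ by the least atom in $L_x\cap\tau$. Take a subbox of level $d$ for this least value, and move it by $\Gamma_\Pi$ so that the atom becomes $q_\sigma$. For (iii), use the greatest atoms.

Conversely, let $\Sigma$ be non-empty and ranked. Fix the finitely many certificates, and let $M\ge1$ bound the number of atoms in each. Let $T$ be $M$ times a number greater than all ranks. Identify each segment with $\Q$. Define $L_x$ to contain $a$ for each $(x,\{a\})\in\Sigma$ and, for each other $(x,\tau)\in\Sigma$, the elements of $\tau$ with an integer atom in
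\[[\,M\rho(x,\tau)-T,\ T-M\rho'(x,\tau)\,]\ \supseteq\ [-M,M].\]
Consider a value of the second kind with atom $n\le0$ in $\sigma$. Move its certificate from (ii) by $\Gamma_\Pi$ so that $q_\sigma$ goes to $n$, the smaller atoms of $\sigma$ go to integers in $[n-M,n-1]$, and all other atoms in segments go to integers in $[1,M]$. By the conditions on the ranks, the result is contained in $L$. For $n>0$, use (iii) symmetrically. For a value of the first kind, move all atoms in segments to integers in $[1,M]$. So $L$ has level $d+1$, and the claim is proved.

For given $\Sigma$ and $\sigma$, condition (ii) can be tested as follows. Start with $F=\emptyset$. Repeatedly add to $F$ the greatest set $F'\subseteq\Sigma_\sigma$ all of whose members have a certificate at $q_\sigma$ that uses, within $\sigma$, only slots from $F$ below $q_\sigma$ and only slots from $F\cup F'$ at $q_\sigma$. A function $\rho$ exists exactly if this process exhausts $\Sigma_\sigma$. Each certificate test asks for a box of level $d$ within sets that are unions of types over $\Pi\cup\{q_\sigma\}$, so it is in $\FP$ by induction. Conditions (i) and (iii) are handled in the same way.

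Finally, start with all slots, and repeatedly delete those that fail (i) or are not reached by one of the processes. The tests are monotone in $\Sigma$, so what remains is the greatest ranked set. Sets of slots are encoded by a fixed number of unary relations on $A$. The whole computation is therefore a nested fixed point.
\end{proof}

\begin{proposition}\label{prop:fp}
If $\B$ is strongly admissible, then $\CSP(\B)$ is definable in $\FP$.
\end{proposition}
\begin{proof}
For each type $\tau$ of length at most $m$, keep the relation consisting of the tuples of distinct variables on which $\tau$ is still allowed. The initial relations are first-order definable. To perform the singleton test for $\tau$, fix a representative of $\tau$, let $\Pi$ consist of its atoms, and apply Lemma~\ref{lem:fp}. The colour test is an instance, first-order definable with parameters, of a fixed finite template with 3-4 WNU polymorphisms. So it is in $\FP$ as well. The main loop is a deflationary induction, and Proposition~\ref{prop:correct} applies.
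\end{proof}

\section{Obstructions and the Classification}\label{sec:obstructions}
Let $\B$ be any normal structure. We show that a failure of admissibility yields a pp-construction. Conditions (b) and (c) concern only canonical polymorphisms, so we need a way to pass from these to all polymorphisms.

Let $\fC$ be finite. Let $\xi$ map the canonical polymorphisms of $\B$ to $\Pol(\fC)$, preserve arities and minors, and depend only on behaviours. If a polymorphism $f$ is canonical on a sufficiently large grid $X$, its behaviour there defines a value $\xi(f,X)$.

\begin{lemma}\label{lem:mashup}
Suppose that, for each $n$, we have $\xi(f,X)=\xi(f,X')$ whenever an $n$-ary polymorphism $f$ is canonical on sufficiently large grids $X,X'$ that differ in only one factor. Then $\B$ pp-constructs $\fC$.
\end{lemma}
\begin{proof}
Two large grids can be shrunk so that $f$ is canonical on all $2^n$ grids obtained by mixing their factors. Changing one factor at a time shows that $\xi(f,X)$ does not depend on $X$, provided that $X$ is large in terms of $n$. Call this value $\xi(f)$. It is determined by the restriction of $f$ to a fixed finite grid.

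Let $g(x_1,\dots,x_k)=f(x_{\mu(1)},\dots,x_{\mu(n)})$. Choose a large grid $X$ with negative atoms on which $g$ is canonical, and a large grid $X'$ with positive atoms on which $f$ is canonical. Let $\alpha_l\in\Gamma$ fix all negative atoms and map $X'_1$ onto $X'_l$. The polymorphism $f(\alpha_1x_{\mu(1)},\dots,\alpha_nx_{\mu(n)})$ agrees with $g$ on $X$. Its behaviour on $(X_1')^k$ is the $\mu$-minor of the behaviour of $f$ on $X'$. Hence $\xi(g)$ is the $\mu$-minor of $\xi(f)$, and Theorem~\ref{thm:minion} applies.
\end{proof}

\begin{proposition}\label{prop:cellular}
If some cellular colour $i$ is not injective, then $\B$ pp-constructs $K_3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:injective}, every canonical polymorphism is, on $C_i$, an injective function of a single argument. Let $\xi$ send it to the corresponding projection in $\Pol(K_3)$. Suppose that the hypothesis of Lemma~\ref{lem:mashup} fails. Then there are polymorphisms $f$ and arbitrarily large grids $X,X'$, differing only in one factor $k$, for which this argument is $l$ on $X$ and $l'\ne l$ on $X'$. By symmetry, we may assume that $l'\ne k$.

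Let $U,U',V\subseteq C_i$ be finite with $U\cap U'=\emptyset$, and take the grids large enough. Substitute $\alpha_jx$ for the arguments $j\in\{k,l\}$ of $f$, and $\alpha_jy$ for the others, where the $\alpha_j$ permute the atoms of the sort of $i$. Let $\alpha_k$ map $U$ into $X_k$ and $U'$ into $X'_k$, and let each other $\alpha_j$ map $U\cup U'\cup V$ into $X_j$. The resulting $g(x,y)$ is an injective function of $x$ on $U\times V$ and an injective function of $y$ on $U'\times V$, with values of a single colour in each part. By letting $\alpha_{l'}$ avoid at most $|U|$ elements, we ensure that no value of the first part is tied to a value of the second. All values lie in the orbit containing $C_i$, so after a flip they lie in $C_i$.

Now let $W\subseteq C_i$ be finite, and let $u\colon W^2\to C_i$ be the restriction of a polymorphism. Choose $g$ as above, with $U'=\{a\}$ for a value $a$ of $u$, with $U$ the set of its other values, and with $V=W$. Then $g(u(x,y),y)$ has the same kernel as $u$, except that $u^{-1}(a)$ is split according to $y$. Starting from $u(x,y)=x$, we reach an injective map after $|W|$ steps. Canonising shows that $i$ is injective, a contradiction.
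\end{proof}

\begin{proposition}\label{prop:colour}
Suppose that all cellular colours are injective. If $\wt\K$ has a trivial factor, then $\B$ pp-constructs $K_3$. If $\wt\K$ has an affine factor, then $\B$ pp-constructs a finite affine structure.
\end{proposition}
\begin{proof}
Let $H=D/{\equiv}$ be the factor, with $D$ minimal. Then any two colours $a\not\equiv b$ of $D$ generate $D$. Given such a pair, we take the class of $a$ as the zero of $H$, viewing a trivial factor as $\Z_2$. For an operation $g$ of $H$, put $\delta_l(g)=g(a,\dots,a,b,a,\dots,a)$, with $b$ in position $l$. In $H$ we have
\begin{equation}\label{eq:additive}
g(w)=\sum_{l:\,w_l=b}\delta_l(g)\quad\text{for }w\in\{a,b\}^n,\qquad\qquad\sum_l\delta_l(g)=b.
\end{equation}
If $H$ is trivial, let $\xi(g)\in\Pol(K_3)$ be the projection corresponding to $g$. Otherwise, choose a linear map $\chi\colon H\to\Z_p$ with $\chi(b)=1$, and let $\xi(g)=\sum_l\chi(\delta_l(g))x_l$, a polymorphism of the affine structure on $\Z_p$. In both cases $\xi$ preserves minors and is determined by the $\delta_l$.

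Call an operation in $\K$ \emph{full} if it depends on all arguments at all injective colours. Some full binary $e$ acts on $H$ as the first projection. If $H$ is trivial, take $e_2$ or swap its arguments. Otherwise, let $\mu\in\K$ act on $H$ as $x-y+z$, write $v=e_2(x,y)$, and take $e=e_2(\mu(x,v,v),\mu(v,v,x))$. Since $\wt e(a,b)$ and $\wt e(b,a)$ generate $D$, operations of the form $g'(e(x,y),e(y,x))$ show that
\begin{equation}\label{eq:full}
\text{every $d\in D$ equals $\wt g(a,b)$ for some full binary $g$.}
\end{equation}

Let $a\not\equiv b$ in $D$, with $a$ cellular. We say that a binary $u\in\K$ \emph{unties} $(a,b)$ if no value of $u$ on $C_a\times C_b$ is tied to a value on $C_a\times C_a$.

\medskip\noindent\textbf{Case 1: every such pair is untied by some operation.}
We can then prescribe $\wt u(a,b)\in D$ arbitrarily. Indeed, if $u$ unties $(a,b)$, then by Lemma~\ref{lem:pure}(1,2) so does $g(e(x,u(x,y)),e(y,u(x,y)))$ for every binary $g\in\K$, and the colours of the two inner terms at $(a,b)$ generate $D$.

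We first show that uniform flips act trivially on $H$. Let $a\in D$ be cellular, and let $\gamma$ lie in the group $N$ of its sort. Choose $b\not\equiv a$ and $u$ untying $(a,b)$ with $\wt u(a,b)=a$. Put $v(x,y,z)=e(u(x,y),u(x,z))$. The values of $v$ on the colour pattern $(a,b,b)$ are not tied to its values on the patterns $(a,a,a)$, $(a,b,a)$, and $(a,a,b)$. Apply $\gamma$ to the blocks of the former values only, and canonise. By Lemma~\ref{lem:pure}(3), values on constant patterns are unaffected, so we obtain $v'\in\K$. It satisfies $\wt v'(a,b,a)=\wt v'(a,a,b)=a$ and $\wt v'(a,b,b)=\gamma a$. Hence $\gamma a\in D$, and $\gamma a\equiv a$ by~\eqref{eq:additive}.

Thus every canonical polymorphism induces an operation of $H$, and $\xi$ is defined on all of them. We verify the hypothesis of Lemma~\ref{lem:mashup}. If $D$ meets two sorts, choose $a\not\equiv b$ from different sorts and put $u(z,x)=x$. Otherwise $D$ lies in one cellular sort, and we choose any $a\not\equiv b$ and $u$ untying $(a,b)$ with $\wt u(a,b)=b$. We use this pair to define $\xi$.

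Let $f$ be canonical on large grids $X,X'$ that differ only in factor $k$, and let $g,g'$ be the operations of $H$ given by the two behaviours. By the choice of $u$, there is a colour-preserving automorphism $\alpha$ such that, on a smaller but still large grid, $\alpha u$ maps the colour pattern $(a,a)$ into $X_k$ and the pattern $(a,b)$ into $X'_k$. Canonise
\[f(x_1,\dots,x_{k-1},\alpha u(z,x_k),x_{k+1},\dots,x_n)\]
with $(z,x_k)$ in that grid and $x_j\in X_j$ for $j\ne k$. We get an operation $g''(x_1,\dots,x_n,z)$ of $H$. For $w\in\{a,b\}^n$, the value $g''(w,a)$ equals $g(w)$ if $w_k=a$, and $g'(w)$ if $w_k=b$. For $j\ne k$, equation~\eqref{eq:additive} gives
\[\delta_j(g)=\delta_j(g''),\qquad\delta_k(g')=\delta_k(g''),\qquad\delta_j(g')+\delta_k(g')=\delta_j(g'')+\delta_k(g'').\]
So $\delta_j(g)=\delta_j(g')$ for all $j\ne k$, and then also for $j=k$. Lemma~\ref{lem:mashup} gives the pp-construction.

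\medskip\noindent\textbf{Case 2: some such pair $(a,b)$ is untied by no operation.}
Let $g\in\K$ be binary. Since $e(g(x,y),e(x,y))$ does not untie $(a,b)$, Lemma~\ref{lem:pure}(2) shows that $b$ belongs to the sort of $a$ and that
\begin{equation}\label{eq:tied}
g((a,q),(b,q'))\asymp g((a,q),(a,q'))
\end{equation}
for some atoms $q,q'$. By canonicity, this holds for all $q,q'$. In particular, $D$ lies in the sort of $a$. All atoms below belong to this sort.

Let $g_1,\dots,g_r\in\K$ be $k$-ary and depend on all arguments at $a$. On any given grid, we can \emph{align} them: after composing each with a permutation of the atoms, there is one injection $\iota$ such that
\begin{equation}\label{eq:align}
g_j((w_1,q_1),\dots,(w_k,q_k))=(\wt g_j(w),\iota(\bar q))
\end{equation}
for all $j$, all $w\in\{a,b\}^k$, and all constant patterns $w$ in this sort. This follows from canonicity, from~\eqref{eq:tied} for binary minors, and from Lemma~\ref{lem:pure}(3).

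For a finite set $S$ of atoms, let $\mathcal P_S$ be the clone of polymorphisms $f$ with $f(x,\dots,x)=x$ on all blocks over $S$. We claim that $f((a,q),(b,q))$ lies in the block of $q$ for every binary $f\in\mathcal P_{\{q\}}$. Suppose not, and let $S$ be any finite set. Composing with automorphisms gives, for each $q\in S$, an operation $f_q\in\mathcal P_S$ that violates the claim at $q$. Then $f_S=e_{|S|}((f_q)_{q\in S})$ satisfies $f_S((a,q),(b,q))\not\asymp f_S((a,q),(a,q))$ for all $q\in S$. By~\eqref{eq:full}, choose full $g_1,g_2$ with $\wt g_1(a,b)=a$ and $\wt g_2(a,b)=b$. Align them on a large grid, and let $S$ be the range of $\iota$. Then $f_S(g_1,g_2)$ violates~\eqref{eq:tied} throughout the grid. Canonising and applying a uniform flip gives a contradiction.

So $(a,q)$ and $(b,q)$ generate under $\mathcal P_{\{q\}}$ a set $D'\times\{q\}$. Here $D'$ does not depend on $q$, and $D\subseteq D'$ by~\eqref{eq:tied}. For $q\in S$, the clone $\mathcal P_S$ turns $D'\times\{q\}$ into a finite idempotent algebra. If one of these algebras has a trivial factor, then an expansion of $\B$ by constants, and hence $\B$, pp-constructs $K_3$ by Theorem~\ref{thm:minion}. If one has an affine factor, the map $\xi$ for that factor shows in the same way that $\B$ pp-constructs a finite affine structure.

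Suppose that the conclusion of the proposition fails. We apply Theorem~\ref{thm:finite} to the product of these algebras over $q\in S$. If $H$ is trivial, the product has a cyclic term of a fixed prime arity $k>|D'|$. If $H$ is affine, it has 3-4 WNU terms, and we fix a multiple $k\ge3$ of $p$. Call an operation on $D'$ \emph{uniform} if, for every finite $S$, a single member of $\mathcal P_S$ induces it on $D'\times\{q\}$ for all $q\in S$. There are finitely many operations on $D'$ of each arity, and atoms can be permuted freely. So the pigeonhole principle gives a uniform $k$-ary cyclic operation, or uniform 3-4 WNU operations, respectively.

Consider the relation
\[T=\bigl\{(\wt g(b,a,\dots,a),\dots,\wt g(a,\dots,a,b))\ \big|\ g\in\K\text{ is $k$-ary and depends on all arguments at }a\bigr\}.\]
It is non-empty and invariant under permutations of the coordinates. It is also preserved by every uniform operation. To see this, align witnesses $g_1,\dots,g_r$ on a large grid, let $S$ be the range of $\iota$, and let $f\in\mathcal P_S$ induce the operation. By~\eqref{eq:align}, canonising $f(g_1,\dots,g_r)$ and applying a uniform flip in the other sorts gives the required witness.

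It follows that $T$ contains a constant tuple. If $H$ is trivial, apply the cyclic operation to the cyclic shifts of any tuple. If $H$ is affine, we argue as in~\cite{KKVW}. Take more than $k|D|$ variables, and impose $T$ on all $k$-tuples of distinct variables. This instance is $(2,3)$-minimal, so it has a solution, and some $k$ variables receive the same value.

Hence some $k$-ary operation $g$ of $H$ has $\delta_1(g)=\dots=\delta_k(g)$. This is impossible for a projection. In the affine case it contradicts~\eqref{eq:additive}, because $p$ divides $k$.
\end{proof}

\begin{proposition}\label{prop:admissible}
Let $\B$ be normal. If $\B$ does not pp-construct $K_3$, then it is admissible. If it pp-constructs neither $\mathfrak X$ nor a finite affine structure, then it is strongly admissible.
\end{proposition}
\begin{proof}
The second hypothesis implies the first. Suppose that none of the permitted temporal operations preserves all pp-definable relations on an ordered $C_i$. Choose one violated relation for each operation, and add $<$. This is a first-order expansion of $(\Q;<)$ that $\B$ pp-constructs, and it contradicts Theorem~\ref{thm:temporal}. This gives (a) and its strong form. Condition (b) is Proposition~\ref{prop:cellular}. Condition (c) and the 3-4 WNU operations come from Proposition~\ref{prop:colour} and Theorem~\ref{thm:finite}.
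\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dichotomy}]
Let $\B$ have polynomial orbit growth, and let $\B'$ be the normal structure from Lemma~\ref{lem:normal}. Then $\CSP(\B)$ is the CSP of a reduct of $\B'$, and $\B$ pp-constructs everything that $\B'$ does.

In Theorem~\ref{thm:main}, (1) implies (2) trivially. Item (2) implies (3), because the CSPs of $\mathfrak X$ and of finite affine structures are not in $\FPC$~\cite{ABD,BR}. Item (3) implies (1) by Propositions~\ref{prop:admissible} and~\ref{prop:fp}.

The problem $\CSP(\B')$ is in NP, since a solution can be chosen with atoms in $\{1,\dots,|A|\}$. If $\B$ pp-constructs $K_3$, then $\CSP(\B)$ is NP-hard. Otherwise $\B'$ is admissible, and the problem is in P by Lemma~\ref{lem:time} and Proposition~\ref{prop:correct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
A finite-on-top-of-temporal structure is normal and has only ordered sorts. Each polymorphism acts on the colours, and canonising keeps this action. So the hypothesis says exactly that $\B$ is admissible. Now apply Lemma~\ref{lem:time} and Propositions~\ref{prop:correct} and~\ref{prop:admissible}.
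\end{proof}

\section{Conclusion and Open Problems}
For templates of polynomial orbit growth, the logics $\FP$, $\FP^*$, and $\FPC$ define the same CSPs, and every CSP is in P or NP-complete. In both classifications, the only obstructions are those known from finite and temporal templates. The finite-domain dichotomy theorem enters only as a subroutine.

We do not obtain a classification beyond polynomial growth. Two cases seem to be natural next steps.
\begin{itemize}
\item Do both theorems hold for subexponential orbit growth? By~\cite{Bodor}, this requires handling iterated wreath products, for example infinitely many interchangeable copies of $(\Q;<)$.
\item Does Theorem~\ref{thm:dichotomy} hold for finite covers of $(\Q;<)$? There several colours share one order, so the order can determine the colour of a value, and the colours no longer form a separate finite layer.
\end{itemize}

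\end{document}
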